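\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{other}{Theorem}
\renewcommand{\theother}{\Alph{other}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\UH}{\mathbb U}
\newcommand{\hol}{\mathcal Hol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Conformally invariant spaces isomorphic to $\ell^p$]
{Conformally invariant spaces of analytic functions isomorphic to $\ell^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Arazy and Fisher, the Dirichlet space is the only
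conformally invariant space of analytic functions in the disc which is
isomorphic to $\ell^2$. We settle the corresponding question for every
$\ell^p$. The Bloch space is the only conformally invariant space
isomorphic to $\ell^\infty$, the little Bloch space is the only one
isomorphic to $c_0$, and the minimal space $B^1$ is the only one
isomorphic to $\ell^1$. In fact, no other conformally invariant space is
isomorphic to a complemented subspace of a $C(K)$ space or of an $L^1$
space. For every remaining $p$ uniqueness fails: from the moments of
measures on $[0,1)$ we construct a continuum of conformally invariant
spaces which are isomorphic to $\ell^p$ and differ from the Besov space
$B^p$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the unit disc, $\T$ for its boundary, $\hol(\D)$ for
the Fr\'echet space of analytic functions in $\D$, and $\Aut(\D)$ for the
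group of conformal maps of $\D$ onto itself.

Let $X$ be a linear subspace of $\hol(\D)$ which properly contains the
constants, and let $\rho$ be a seminorm on $X$ which vanishes exactly on
the constants. We call $X$ a \emph{conformally invariant space} if the
following hold.
\begin{itemize}
\item[(a)] $X/\C$ is complete, and $|f'(0)|\le C\rho(f)$ for $f\in X$.
\item[(b)] If $f\in X$ and $\varphi\in\Aut(\D)$, then $f\circ\varphi\in X$
and $\rho(f\circ\varphi)\le C\rho(f)$.
\item[(c)] The polynomials form a dense subspace of $X$, or $X$ has the
\emph{Fatou property}, that is, $\{f\in X:\rho(f)\le1\}$ is closed in
$\hol(\D)$.
\end{itemize}
Whenever $X$ is treated as a Banach space we mean $X/\C$. The word
\emph{isomorphic} refers only to this Banach space structure. An
isomorphism is not required to respect the group action or the values of
the functions.

The basic examples are the Besov spaces $B^p$, $1\le p\le\infty$, given by
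the seminorms
\begin{gather*}
\rho_1(f)=|f'(0)|+\int_\D|f''|\,dA,\qquad
\rho_\infty(f)=\sup_{z\in\D}(1-|z|^2)|f'(z)|,\\
\rho_p(f)=\Big(\int_\D(1-|z|^2)^{p-2}|f'(z)|^p\,dA(z)\Big)^{1/p},
\quad 1<p<\infty,
\end{gather*}
where $dA$ is area measure. Thus $B^2$ is the Dirichlet space $\mathcal D$
and $B^\infty$ is the Bloch space $\mathcal B$. The closure of the
polynomials in $\mathcal B$ is the little Bloch space $\mathcal B_0$.
Further examples are $H^\infty$, the disc algebra, $BMOA$, $VMOA$, and the
spaces $Q_s$ and $Q_K$ (see \cite{AFP, WZ}).

These spaces are closely tied to Hankel matrices. The symbols of the
bounded Hankel matrices form $BMOA$, and those of the Hankel matrices in
the Schatten class $S_p$ form $B^p$ (see \cite{Pe}). Girela and Merch\'an
\cite{GM} studied the action on $\mathcal B$, $BMOA$, $Q_s$ and $B^p$ of
the generalized Hilbert matrix $\mathcal H_\mu=(\mu_{n+k})_{n,k\ge0}$,
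where $\mu_n=\int t^n\,d\mu(t)$ are the moments of a positive measure on
$[0,1)$. Our subject is the class of spaces itself, and these moments will
provide new members of it.

The general theory of the class rests on three results. Rubel and Timoney
\cite{RT} showed that $\mathcal B$ is its largest member. Arazy, Fisher and
Peetre \cite{AFP} showed that $B^1$ is the smallest. The third result is
due to Arazy and Fisher \cite{AF}.

\begin{other}\label{thm:AF}
A conformally invariant space which is isomorphic to a Hilbert space
coincides with $\mathcal D$.
\end{other}

Versions of these results for weighted actions of $\Aut(\D)$ are given in
\cite{AM, BZ}. Theorem~\ref{thm:AF} differs from the other two in that it
recovers a space of functions from its isomorphism class alone. It is
classical that $B^p$ is isomorphic to $\ell^p$ for $1\le p\le\infty$, and
$\mathcal B_0$ to $c_0$ (see \cite{LP2, SW, Lu}). So one may ask which of
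these spaces can be recovered in the same way. We give the complete answer.

\smallskip
\emph{Let $1\le p\le\infty$. Then $B^p$ is the only conformally invariant
space isomorphic to $\ell^p$ if and only if $p$ is $1$, $2$ or $\infty$.}
\smallskip

Section~\ref{sec:rigid} treats $p=1$ and $p=\infty$ in a stronger and
quantitative form: a conformally invariant space which is isomorphic to a
complemented subspace of an $L^1$ space or of a $C(K)$ space must be $B^1$,
$\mathcal B_0$ or $\mathcal B$. The earlier results in this direction that
we know of concern particular spaces. Newman \cite{Ne} and Rudin \cite{Ru}
proved that $H^1$ and the disc algebra are not complemented in $L^1(\T)$
and $C(\T)$, and the isomorphic versions of these facts can be found in
\cite{Pel}. Lusky \cite{Lu} determined which spaces given by a radially
weighted supremum norm are isomorphic to $\ell^\infty$. Here no formula for
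the norm is assumed.

In Section~\ref{sec:exotic} we construct the examples for the other values
of $p$. The outcome parallels the theorem that $\ell^1$, $\ell^2$ and $c_0$
are the only Banach spaces with a unique normalized unconditional basis
\cite{LP1, LZ}. That theorem does not apply here, because conformal
invariance provides no unconditional basis, as the disc algebra shows.

The letter $C$ stands for positive constants which may change from line to
line. We write $U\lesssim V$ for $U\le CV$, and $U\asymp V$ for
$U\lesssim V\lesssim U$. The constants are absolute in
Section~\ref{sec:rigid}, and may depend on $p$ and on the measures in
Section~\ref{sec:exotic}. Arc length on $\T$ is normalized, and $M_q(r,f)$
is the $L^q(\T)$ norm of $f(r\,\cdot)$.

\section{Spaces isomorphic to the Bloch space or to the minimal space}
\label{sec:rigid}

Replacing $\rho(f)$ by $\sup_\varphi\rho(f\circ\varphi)$, we may assume that
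$\Aut(\D)$ acts by isometries. The function $z$ belongs to $X$ (see
Lemma~\ref{lem:basic}), so we may also assume that $\rho(z)=1$. We then say
that $X$ is \emph{normalized}.

Let $\gamma_1(X)$ be the infimum of $\|A\|\,\|B\|$ over all measures $m$ and
all operators $A:X\to L^1(m)$, $B:L^1(m)\to X^{**}$ such that $BA$ is the
canonical embedding. Define $\gamma_\infty(X)$ in the same way with the
spaces $C(K)$, $K$ compact, in place of $L^1(m)$. These numbers are finite
when $X$ is isomorphic to a complemented subspace of an $L^1$ space or of a
$C(K)$ space, respectively. More generally, they are finite for the
$\mathcal L_1$ spaces and the $\mathcal L_\infty$ spaces of \cite{LR},
respectively.

\begin{theorem}\label{thm:L1}
Let $X$ be a normalized conformally invariant space with
$\gamma_1(X)<\infty$. Then $X=B^1$ and
\[
C^{-1}\rho(f)\le\rho_1(f)\le\exp\big(C\gamma_1(X)^4\big)\rho(f),
\quad f\in X.
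\]
\end{theorem}

\begin{theorem}\label{thm:CK}
Let $X$ be a normalized conformally invariant space with
$\gamma_\infty(X)<\infty$. Then $X=\mathcal B$ or $X=\mathcal B_0$, and
\[
\rho_\infty(f)\le\rho(f)\le
\exp\big(C\gamma_\infty(X)^4\big)\rho_\infty(f),\quad f\in X.
\]
\end{theorem}

\begin{remark}
Complementation cannot be omitted, as the space $\{f:f'\in H^1\}$ and the
disc algebra show. Analyticity is also essential. The bounded harmonic
functions form a conformally invariant copy of $L^\infty(\T)$ which is not
the harmonic Bloch space.
\end{remark}

We record a consequence for Hankel matrices. If $\Phi$ is a symmetric
norming function \cite[Chapter III]{GK}, let $\mathfrak S_\Phi$ be the
ideal of all bounded operators on $\ell^2$ whose singular numbers have
finite $\Phi$-norm.

\begin{corollary}\label{cor:hankel}
The space of Hankel matrices in $\mathfrak S_\Phi$ is never isomorphic to a
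complemented subspace of a $C(K)$ space. It is isomorphic to a complemented
subspace of an $L^1$ space if and only if all its elements are of trace
class.
\end{corollary}

The proofs require two standard lemmas (compare \cite{AFP}). Let
$\sigma_nf$ be the $n$-th Fej\'er mean of $f$, and let $\mathcal P_n$ be the
space of polynomials of degree at most $n$, taken modulo constants.

\begin{lemma}\label{lem:basic}
Every conformally invariant space $X$ contains $z$. If $X$ is normalized,
then:
\begin{itemize}
\item[(i)] $B^1\subset X\subset\mathcal B$ and
$\rho_\infty\le\rho\le C\rho_1$.
\item[(ii)] $\rho(\sigma_nf)\le\rho(f)$ and $\rho(\sigma_nf)\to\rho(f)$ for
$f\in X$.
\item[(iii)] The closure $X_0$ of the polynomials in $X$ is a conformally
invariant space. If $f\in X_0$, then $\sigma_nf\to f$ in norm and
$\varphi\mapsto f\circ\varphi$ is norm continuous.
\end{itemize}
\end{lemma}

\begin{proof}
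We may assume that the action is isometric. If $k$ is a trigonometric
polynomial and $f\in X$, then $k*f\in X$ and
$\rho(k*f)\le\|k\|_1\rho(f)$. This follows by taking Riemann sums if $X$
has the Fatou property, and from the norm continuity of the rotations if
the polynomials are dense. In particular, $f'(0)z\in X$ and
$\rho(f'(0)z)\le\rho(f)$. By invariance some $f\in X$ has $f'(0)\ne0$, so
$z\in X$. After normalization, invariance also gives $\rho_\infty\le\rho$.

By \cite{AFP}, each $f\in B^1$ is, up to a constant, a sum
$\sum c_k\varphi_k$ with $\varphi_k\in\Aut(\D)$ and
$\sum|c_k|\le C\rho_1(f)$. This completes (i). Part (ii) now follows from
(c). For a polynomial $f$, the map $\varphi\mapsto f\circ\varphi$ is
continuous into $B^1$, and $B^1\subset X_0$. Hence (iii) follows by density.
\end{proof}

For a polynomial $f=\sum a_nz^n$ and $g=\sum b_nz^n\in\hol(\D)$, put
$\langle f,g\rangle=\langle g,f\rangle=\sum na_nb_n$. Let $X^\#$ be the
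space of those $g\in\hol(\D)$ for which
\[
\rho^\#(g)=\sup\{|\langle f,g\rangle|:\ f\text{ a polynomial},\
\rho(f)\le1\}<\infty.
\]

\begin{lemma}\label{lem:dual}
If $X$ is a normalized conformally invariant space, so is $X^\#$. The
pairing identifies $X^\#$ with the dual of $X_0$, and for every polynomial
$f$
\begin{equation}\label{eq:bidual}
\rho(f)=\sup\{|\langle f,g\rangle|:\ g\text{ a polynomial},\
\rho^\#(g)\le1\}.
\end{equation}
\end{lemma}

\begin{proof}
Put $k_w(z)=-\log(1-wz)$. A functional $\Lambda\in X_0^*$ is represented by
the function $g(w)=\Lambda(k_w)$, which is analytic because
$\rho(z^n)\le Cn$. Let $\varphi\in\Aut(\D)$ and
$\varphi^*(w)=\overline{\varphi(\bar w)}$. The function
$(k_{\varphi^*(w)}-k_{\varphi^*(0)})\circ\varphi-k_w$ is constant. Therefore
$g\circ\varphi^*$ represents $f\mapsto\Lambda(f\circ\varphi^{-1})$, and
$\rho^\#$ is invariant. The Fatou property is clear, as are the relations
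$|g'(0)|\le\rho^\#(g)$ and $\rho^\#(z)=1$. Finally, \eqref{eq:bidual}
follows from the Hahn--Banach theorem on replacing $g$ by $\sigma_ng$.
\end{proof}

Both theorems will be deduced from the next result.

\begin{proposition}\label{prop:key}
Let $(Y,\rho)$ be a normalized conformally invariant space in which the
polynomials are dense, let $m$ be a $\sigma$-finite measure, and let
$\lambda\ge1$. Suppose that there are operators $A:Y\to L^1(m)$ and
$B_n:L^1(m)\to\mathcal P_n\subset Y$ such that
\[
\|A\|\le\lambda,\qquad \|B_n\|\le1,\qquad B_nA=\sigma_n,\quad n\ge1.
\]
Then $\rho_1(f)\le\exp(C\lambda^4)\rho(f)$ for every polynomial $f$.
\end{proposition}

We first show that a function in the unit ball of $Y$ has a large invariant
derivative at only a bounded number of points of a hyperbolic lattice. This
allows us to approximate $f\mapsto f'(0)$ by a functional which is
integrable along the orbits of the affine group. A reproducing formula then
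shows that only $B^1$ carries such a functional. The hypotheses of
Proposition~\ref{prop:key} are in force in the next three lemmas.

\begin{lemma}\label{lem:HL}
For every $f\in Y$,
\[
\int_0^1(1-r)M_\infty(r,f')^2\,dr\le C\lambda^2\rho(f)^2.
\]
\end{lemma}

\begin{proof}
We use the Hardy--Littlewood inequality
\begin{equation}\label{eq:HL}
\int_0^1(1-r)M_1(r,G')^2\,dr\le C\|G\|_{H^1}^2,
\end{equation}
which follows from Minkowski's inequality and the $H^1$ estimate for the
Littlewood--Paley $g$-function \cite[Chapter XIV, \S3]{Zy}. Note also that
\[
\rho(u)=\lim_n\rho(B_nAu)\le\|Au\|_{L^1(m)},\quad u\in Y.
\]

By Fatou's lemma we may assume that $f=\sum a_kz^k$ is a polynomial. Put
$G_x(w)=\sum_{k\ge1}a_k(Az^k)(x)w^k$. As functions of $x$, the quantities
$G_x(w)$ and $G_x'(w)$ are the images under $A$ of $f(wz)$ and $zf'(wz)$.
Let $v(z)=zf'(z)$. Rotation invariance gives
$\int\|G_x\|_{H^1}\,dm(x)\le\lambda\rho(f)$ and
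\[
\int M_1(r,G_x')\,dm(x)\ge\rho\big(zf'(rz)\big)
\ge\rho_\infty\big(zf'(rz)\big)\ge(1-r^2)M_\infty(r^2,v').
\]
Minkowski's inequality and \eqref{eq:HL} now yield
\[
\int_0^1(1-s)^3M_\infty(s,v')^2\,ds\le C\lambda^2\rho(f)^2.
\]
Since $rM_\infty(r,f')\le\int_0^rM_\infty(s,v')\,ds$, Hardy's inequality
gives the same bound for $\int_0^1(1-r)r^2M_\infty(r,f')^2\,dr$. The factor
$r^2$ can be dropped because $M_\infty(r,f')$ increases with $r$.
\end{proof}

We now pass to the upper half-plane $\UH$. For $w\in\UH$ let
$\kappa_w(z)=(z-w)/(z-\bar w)$, and put $\kappa=\kappa_i$. We identify
$f\in Y$ with $F=f\circ\kappa$, and write $\rho(F)=\rho(f)$ and
$\rho_1(F)=\rho_1(f)$. The affine maps
\[
\tau_{a,b}(z)=az+b,\quad a>0,\ b\in\R,
\]
form a group $\mathcal G$ which acts isometrically on $Y$. The functional
$D(F)=2iF'(i)=f'(0)$ satisfies
\[
|D(F)|\le\rho(F),\qquad D(\kappa)=\rho(\kappa)=1,\qquad
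|D(F\circ\tau_{a,b})|=2a|F'(b+ia)|.
\]
For $s>0$ and $t\in\R$, let $\mathcal G_{s,t}$ be the set of maps
$z\mapsto2^ks(z+l+t)$ with $k,l\in\Z$.

\begin{lemma}\label{lem:count}
There is a number $N_\lambda\le\exp(C\lambda^4)$ with the following
property. If $F\in Y$ and $\rho(F)\le1$, then each set $\mathcal G_{s,t}$
contains at most $N_\lambda$ maps $\eta$ with
$|D(F\circ\eta)|>1/(2\lambda)$.
\end{lemma}

\begin{proof}
Let $V=\{z\in\UH:\ 2\im z\,|F'(z)|>1/(2\lambda)\}$ and
\[
\delta(z,w)=\frac1{1-|\kappa_w(z)|^2}=\frac{|z-\bar w|^2}{4\im z\im w}.
\]
Fix $w\in\UH$ and put $h=F\circ\kappa_w^{-1}$, so that $\rho(h)\le1$. Suppose
that $z\in V$ and $2^j\le\delta(z,w)<2^{j+1}$. By the maximum principle,
$M_\infty(r,h')\ge2^j/(2\lambda)$ whenever $2^{-j-2}<1-r^2\le2^{-j-1}$.
These radii contribute at least $1/(C\lambda^2)$ to the integral in
Lemma~\ref{lem:HL}. Hence there is an integer $L\le C\lambda^4$ such that
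\begin{equation}\label{eq:scales}
\#\big\{\lfloor\log_2\delta(z,w)\rfloor:\ z\in V\big\}\le L
\quad\text{for every }w\in\UH.
\end{equation}

Let $S\subset V$ be a finite set of points of the form
$z_{k,l}=2^ks(i+l+t)$. We have $\delta(z,iR)\sim R/(4\im z)$ as
$R\to\infty$. So, for large $R$, the values of $\log_2\delta(\cdot,iR)$ at
points of $S$ with different $k$ differ by at least $1/2$. By
\eqref{eq:scales}, at most $2L$ values of $k$ occur in $S$.

Fix $k$, let $I_0=\{l:z_{k,l}\in S\}$, and suppose that $\#I_0>8^L$. Given
$I_j$, divide its convex hull into eight equal intervals, and let $I_{j+1}$
be the part of $I_j$ in an interval which contains the most points. Then
$\#I_L\ge2$, and the diameters $d_j$ of the sets $I_j$ satisfy
$d_{j+1}\le d_j/8$. Fix $l_*\in I_L$. For $0\le j\le L$ choose $l_j\in I_j$
such that $n_j=|l_j-l_*|\ge d_j/2$. Then $n_j\ge4n_{j+1}\ge4$ for $j<L$.
Consequently each of the numbers
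\[
\delta(z_{k,l_j},z_{k,l_*})=1+n_j^2/4,\quad 0\le j\le L,
\]
is at least four times the next one. This contradicts \eqref{eq:scales}.
Thus $\#S\le2L\,8^L$.
\end{proof}

The third lemma is an explicit instance of the change of analyzing vector
used in coorbit theory \cite{FG}.

\begin{lemma}\label{lem:repr}
If $\Lambda\in Y^*$ and $F$ is a polynomial in $\kappa$, then
\[
|\Lambda(\kappa)|\,\rho_1(F)\le
C\int_0^\infty\!\!\int_\R|\Lambda(F\circ\tau_{a,b})|\,\frac{db\,da}{a^2}.
\]
\end{lemma}

\begin{proof}
Let $G$ be a rational function which is bounded in $\UH$. By the residue
theorem, for $z\in\UH$,
\[
\int_0^\infty\!\!\int_\R\frac{G(az+b)}{(b-i-ia)^4}\,db\,da
=\frac{\pi i}{3}\int_0^\infty G'''\big(i+a(z+i)\big)\,da
=-\frac{\pi i}{3}\,\frac{G''(i)}{z+i}.
\]
Modulo constants, the right hand side is $\frac\pi6G''(i)\kappa(z)$. Since
\begin{equation}\label{eq:kernel}
\int_\R\frac{db}{|b-i-ia|^4}=\frac{\pi}{2(1+a)^3},
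\end{equation}
the left hand side converges as a Bochner integral in $Y$. Take
$G=F\circ\tau_{s,t}$ and apply $\Lambda$. With
$\Psi(a,b)=|\Lambda(F\circ\tau_{a,b})|$ we obtain
\[
\frac\pi6|\Lambda(\kappa)|\,s^2|F''(t+is)|\le
\int_0^\infty\!\!\int_\R\frac{\Psi(sa,sb+t)}{|b-i-ia|^4}\,db\,da.
\]
Let $I$ be the integral in the statement. For fixed $a$ and $b$, the
integral of $\Psi(sa,sb+t)$ with respect to $s^{-2}dt\,ds$ equals $aI$.
Since $\int_0^\infty a(1+a)^{-3}\,da<\infty$, it follows from
\eqref{eq:kernel} that
\[
|\Lambda(\kappa)|\int_\UH|F''|\,dA\le CI.
\]

It remains to see that $\rho_1(F)\le C\int_\UH|F''|\,dA$. As
$F''(z)=O(|z+i|^{-3})$, the reproducing formula of the Bergman space with
weight $\im w$ gives
\[
F''(z)=c\int_\UH\frac{F''(w)\im w}{(z-\bar w)^3}\,dA(w)
\]
with an absolute constant $c$. Now
$\kappa_w''(z)=-4i\im w/(z-\bar w)^3$. Thus $F$ and
$\frac{ic}{4}\int_\UH F''(w)\kappa_w\,dA(w)$ have the same second
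derivative. Both functions are bounded, so they differ by a constant. The
required inequality follows, because $\rho_1$ is bounded on $\Aut(\D)$ and
hence $\rho_1(\kappa_w)\le C$.
\end{proof}

Averaging with an invariant mean is the classical way to treat bounded
group actions on a Hilbert space. In the next proof we combine it with a
nonlinear truncation.

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Since $B_n$ has finite rank, there is a measurable function
$x\mapsto H_{n,x}\in\mathcal P_n$ such that $\rho(H_{n,x})\le1$ and
\[
B_nu=\int u(x)H_{n,x}\,dm(x),\quad u\in L^1(m).
\]
The group $\mathcal G$ is solvable, so it is amenable as a discrete group.
For a bounded function of $(\tau,n)\in\mathcal G\times\mathbb N$, let
$\mathfrak m_{\tau,n}$ denote the result of applying a Banach limit in $n$
and then a right invariant mean in $\tau$. This is a positive linear
functional of norm one.

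For $H\in Y$, put $\beta(H)=D(H)$ if $|D(H)|>1/(2\lambda)$, and $\beta(H)=0$
otherwise. Define $\Lambda\in Y^*$ by
\[
\Lambda(F)=\mathfrak m_{\tau,n}\int A(F\circ\tau^{-1})(x)\,
\beta(H_{n,x}\circ\tau)\,dm(x).
\]
If $\beta$ is replaced by $D$, the integral becomes
$D\big((\sigma_n(F\circ\tau^{-1}))\circ\tau\big)$. For each $\tau$ this
tends to $D(F)$ as $n\to\infty$. Since $|\beta-D|\le1/(2\lambda)$, we get
$|\Lambda(F)-D(F)|\le\rho(F)/2$. In particular,
\begin{equation}\label{eq:half}
|\Lambda(\kappa)|\ge1/2.
\end{equation}

Let $\eta\in\mathcal G$. Replacing $\tau$ by $\tau\circ\eta$ under the mean,
we find that
\[
\Lambda(F\circ\eta)=\mathfrak m_{\tau,n}\int A(F\circ\tau^{-1})(x)\,
\beta(H_{n,x}\circ\tau\circ\eta)\,dm(x).
\]
By Lemma~\ref{lem:count},
$\sum_{\eta\in\mathcal G_{s,t}}|\beta(H_{n,x}\circ\tau\circ\eta)|\le
N_\lambda$ for all $n$, $x$ and $\tau$. Summing first over finite subsets of
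$\mathcal G_{s,t}$ and using the positivity of the mean, we deduce that
\[
\sum_{\eta\in\mathcal G_{s,t}}|\Lambda(F\circ\eta)|\le
\lambda N_\lambda\,\rho(F).
\]
Therefore
\[
\int_0^\infty\!\!\int_\R|\Lambda(F\circ\tau_{a,b})|\,\frac{db\,da}{a^2}
=\int_1^2\!\!\int_0^1\sum_{\eta\in\mathcal G_{s,t}}
|\Lambda(F\circ\eta)|\,dt\,\frac{ds}{s}
\le\lambda N_\lambda\,\rho(F).
\]
Lemma~\ref{lem:repr} and \eqref{eq:half} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L1}]
Choose a factorization with $\|B\|\le1$ and
$\|A\|\le\lambda=2\gamma_1(X)$. The space $A(X_0)$ is separable, so it is
supported on a set of $\sigma$-finite measure, to which we restrict $m$.
Proposition~\ref{prop:key} applies with $Y=X_0$ and $B_n=\sigma_n^{**}B$.
Hence, for $f\in X$,
\[
\rho_1(f)\le\liminf_n\rho_1(\sigma_nf)\le\exp(C\lambda^4)\rho(f).
\]
The other inclusion and inequality are in Lemma~\ref{lem:basic}.
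\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CK}]
Choose a factorization through $C(K)$ with $\|A\|\le1$ and
$\|B\|\le\lambda=2\gamma_\infty(X)$. Let $Y=(X^\#)_0$. By
Lemma~\ref{lem:basic}\,(ii), a polynomial $g$ defines a functional
$\langle\cdot,g\rangle$ of norm $\rho^\#(g)$ on all of $X$. Thus $Y$ is a
subspace of $X^*$.

For $g\in Y$ let $A'g\in C(K)^*$ be the measure $u\mapsto(Bu)(g)$. For
$\theta\in C(K)^*$ let $B_n'\theta\in\mathcal P_n$ be the polynomial which
represents the functional $f\mapsto\theta(A\sigma_nf)$. Then
$\|A'\|\le\lambda$, $\|B_n'\|\le1$ and $B_n'A'=\sigma_n$. The separable space
$A'(Y)$ lies in $L^1(m)$ for some probability measure $m$ on $K$. So
Proposition~\ref{prop:key} gives $\rho_1(g)\le\exp(C\lambda^4)\rho^\#(g)$ for
all polynomials $g$.

Lemma~\ref{lem:basic}\,(i), applied to $\mathcal B^\#$, shows that
$|\langle f,g\rangle|\le C\rho_\infty(f)\rho_1(g)$ for polynomials $f$ and
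$g$. Together with \eqref{eq:bidual}, this gives
$\rho(f)\le\exp(C\lambda^4)\rho_\infty(f)$ for polynomials $f$. By
Lemma~\ref{lem:basic}\,(ii) the same holds for all $f\in X$. If the
polynomials are dense, it follows that $X=\mathcal B_0$. Otherwise $X$ has
the Fatou property. The Fej\'er means of any Bloch function are bounded in
$X$, and so $X=\mathcal B$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hankel}]
For $f=\sum a_nz^n$ let $\Gamma_f=(a_{n+k+1})_{n,k\ge0}$. Let $X$ consist of
those $f$ with $\Gamma_f\in\mathfrak S_\Phi$, and put
$\rho(f)=\|\Gamma_f\|_\Phi$. Then $X\subset H^2$, and $\Gamma_f$ is the
matrix of the bilinear form
\[
(u,v)\mapsto\frac1{2\pi i}\oint_{|\zeta|=1} f(\bar\zeta)u(\zeta)v(\zeta)\,d\zeta
\]
on $H^2$. The operators $u\mapsto(u\circ\varphi)(\varphi')^{1/2}$ are unitary
on $H^2$, so a change of variables shows that $\rho$ is conformally
invariant. The norm of $\mathfrak S_\Phi$ is lower semicontinuous in the
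weak operator topology, so $X$ has the Fatou property. Since
$\mathcal B_0\not\subset H^2$, Theorem~\ref{thm:CK} gives the first
assertion. The second follows from Theorem~\ref{thm:L1} and from Peller's
theorem \cite{Pe} that $\Gamma_f$ is of trace class exactly when $f\in B^1$.
\end{proof}

\section{Spaces isomorphic to the other Besov spaces}\label{sec:exotic}

Throughout this section $\mu$ is a Borel probability measure on $[0,1)$
whose moments satisfy
\begin{equation}\label{eq:div}
s_N(\mu)=\mu_0+\mu_1+\dots+\mu_{N-1}\to\infty,\quad\text{as }N\to\infty.
\end{equation}

\begin{theorem}\label{thm:exotic}
Suppose that $1<p<\infty$ and $p\ne2$. To each such measure $\mu$ there
corresponds a conformally invariant space $B^p_\mu$ with the following
properties.
\begin{itemize}
\item[(i)] $B^p_\mu$ is isomorphic to $\ell^p$.
\item[(ii)] $B^p_\mu\ne B^p$.
\item[(iii)] If $B^p_\mu=B^p_{\mu'}$, then $s_N(\mu)\asymp s_N(\mu')$.
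\end{itemize}
\end{theorem}

Lebesgue measure, for which $\mathcal H_\mu$ is the Hilbert matrix, satisfies
\eqref{eq:div}. So do the measures $d\mu(t)=\alpha(1-t)^{\alpha-1}dt$ with
$0<\alpha<1$. For these $s_N(\mu)\asymp N^{1-\alpha}$, so they give pairwise
different spaces. Since $\mathcal B_0$ is separable and $\mathcal B$ is not,
Theorems~\ref{thm:AF}, \ref{thm:L1}, \ref{thm:CK} and \ref{thm:exotic}
combine to give the result announced in the introduction.

\begin{theorem}\label{thm:main}
The only conformally invariant spaces isomorphic to $\ell^1$, $\ell^2$, $c_0$
and $\ell^\infty$ are $B^1$, $\mathcal D$, $\mathcal B_0$ and $\mathcal B$,
respectively. If $1<p<\infty$ and $p\ne2$, there is a continuum of different
conformally invariant spaces isomorphic to $\ell^p$.
\end{theorem}

We shall use two known results. The first is due to Kaluza \cite{Ka}. The
second is due to Johnson and Odell \cite{JO}; see also \cite{LR} for the
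relation between complemented subspaces of $L^p$ and $\mathcal L_p$ spaces.

\begin{other}\label{thm:Kaluza}
Suppose that $u_0=1$, and that $u_n>0$ and $u_n^2\le u_{n-1}u_{n+1}$ for
$n\ge1$. Then $\big(\sum_{n\ge0}u_nz^n\big)^{-1}=1-\sum_{n\ge1}c_nz^n$ with
$c_n\ge0$ for all $n$.
\end{other}

\begin{other}\label{thm:JO}
Let $1<p<\infty$. An infinite dimensional complemented subspace of
$L^p(0,1)$ which has no subspace isomorphic to $\ell^2$ is isomorphic to
$\ell^p$.
\end{other}

From now on $1<p<2$, until the case $p>2$ is obtained by duality at the end.
The seminorm of $B^p$ sums the dyadic blocks of a function in $\ell^p$. We
shall sum them in another translation invariant sequence space instead.

Theorem~\ref{thm:Kaluza} applies to $u_n=\mu_n$ by the Cauchy--Schwarz
inequality, and \eqref{eq:div} implies that $\sum c_n=1$. Let
$T_1,T_1',T_2,T_2',\dots$ be independent random variables, each of which
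takes the value $n$ with probability $c_n$. By the identity in
Theorem~\ref{thm:Kaluza}, $\mu_n$ is the probability that $n$ is one of the
sums $T_1+\dots+T_k$, $k\ge0$.

Let $\Omega$ be the family of nonempty subsets of $\Z$, with the
$\sigma$-algebra generated by the sets $\Omega_j=\{\omega:j\in\omega\}$. Let
$\mathbb P_j$ be the law of the random set
\[
\{j+T_1+\dots+T_k:\ k\ge0\}\cup\{j-T_1'-\dots-T_k':\ k\ge0\}.
\]
If $j_1\le\dots\le j_k$ and $j$ is one of these integers, then
\begin{equation}\label{eq:corr}
\mathbb P_j(\Omega_{j_1}\cap\dots\cap\Omega_{j_k})
=\mu_{j_2-j_1}\cdots\mu_{j_k-j_{k-1}}.
\end{equation}
By the $\pi$--$\lambda$ theorem, $\mathbb P_i$ and $\mathbb P_j$ have the same
restriction to $\Omega_i\cap\Omega_j$. Hence there is a unique
$\sigma$-finite measure $\nu$ on $\Omega$ whose restriction to each
$\Omega_j$ is $\mathbb P_j$. It is invariant under the translations of $\Z$.

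Let $E$ be the space of sequences $a=(a_j)_{j\in\Z}$ with
\[
\|a\|_E=\Big(\int_\Omega\Big(\sum_{j\in\omega}|a_j|^2\Big)^{p/2}
d\nu(\omega)\Big)^{1/p}<\infty.
\]
Translations are isometries of $E$, and
\begin{equation}\label{eq:between}
\|a\|_{\ell^2}\le\|a\|_E\le\|a\|_{\ell^p}.
\end{equation}
Here the first inequality is Minkowski's inequality in $\ell^{2/p}$. We
regard $E$ as a subspace of $L^p(\nu;\ell^2)$ through the map
$a\mapsto(a_j1_{\Omega_j})_j$.

The first part of the next lemma is in the spirit of Rosenthal's
complemented subspaces of $L^p$ \cite{Ro}. Its proof adapts Kac's moment
formula and the usual duality proof of Stein's martingale inequality.

\begin{lemma}\label{lem:E}
The space $E$ has the following properties.
\begin{itemize}
\item[(i)] $E$ is complemented in $L^p(\nu;\ell^2)$.
\item[(ii)] $\|1_{\{1,\dots,N\}}\|_E\asymp N^{1/p}s_N(\mu)^{1/2-1/p}$.
\end{itemize}
\end{lemma}

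\begin{proof}
(i) For a measurable $w\ge0$ put
$w^*=\sup_j1_{\Omega_j}\int_{\Omega_j}w\,d\nu$. We claim that
$\|w^*\|_{L^r(\nu)}\le C_r\|w\|_{L^r(\nu)}$ for $1<r\le\infty$.

Let $t>0$, let $I$ be a finite set of integers $j$ with
$\int_{\Omega_j}w\,d\nu>t$, and put $U=\bigcup_{j\in I}\Omega_j$. For
$j\in I$ let $e_j$ be the measure of the set of those $\omega\in U$ with
$\max(\omega\cap I)=j$. Then $\sum_{j\in I}e_j=\nu(U)$. Under $\mathbb P_j$
the parts of $\omega$ to the left and to the right of $j$ are independent.
Splitting $\Omega_i$ according to the value of $\max(\omega\cap I)$, we
therefore get
\[
\sum_{j\in I,\ j\ge i}\mu_{j-i}\,e_j=1,\quad i\in I.
\]
Put $W=\sum_{j\in I}e_j1_{\Omega_j}$. By \eqref{eq:corr}, for each integer
$k\ge2$,
\[
\int W^k\,d\nu\le k!\sum_{j_1\le\dots\le j_k}
e_{j_1}\mu_{j_2-j_1}e_{j_2}\cdots\mu_{j_k-j_{k-1}}e_{j_k}=k!\,\nu(U).
\]
With $k'=k/(k-1)$, it follows that
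\[
t\,\nu(U)\le\int wW\,d\nu\le\|w\|_{L^{k'}(\nu)}\big(k!\,\nu(U)\big)^{1/k}.
\]
So $w\mapsto w^*$ is of weak type $(k',k')$ for every $k$. It is clearly
bounded on $L^\infty$, and the claim follows from the Marcinkiewicz theorem.

For $G=(G_j)$ put $\Pi G=\big(1_{\Omega_j}\int_{\Omega_j}G_j\,d\nu\big)_j$.
Since $\nu(\Omega_j)=1$,
\[
\int\|\Pi G\|_{\ell^2}^2\,w\,d\nu\le
\sum_j\int_{\Omega_j}|G_j|^2\,d\nu\int_{\Omega_j}w\,d\nu
\le\int\|G\|_{\ell^2}^2\,w^*\,d\nu.
\]
By the claim, $\Pi$ is bounded on $L^q(\nu;\ell^2)$ for $2<q<\infty$. As
$\Pi$ is symmetric, it is also bounded on $L^p(\nu;\ell^2)$. There it is a
projection onto $E$.

(ii) Let $Z(\omega)=\#(\omega\cap[1,N])$ and $s_N=s_N(\mu)$. By
\eqref{eq:corr},
\[
\int Z\,d\nu=N,\qquad\int Z^2\,d\nu\le2Ns_N.
\]
Given that $j$ is the first point of $\omega\cap[1,N]$, the expected number
of points of $\omega$ in $[j,j+N)$ is $s_N$. Hence
$s_N\,\nu(Z>0)\le\int\#(\omega\cap[1,2N])\,d\nu=2N$. Jensen's inequality for
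the probability measure $Z\,d\nu/N$ and H\"older's inequality give,
respectively,
\[
N(2s_N)^{p/2-1}\le\int Z^{p/2}\,d\nu\le N^{p/2}(2N/s_N)^{1-p/2}.\qedhere
\]
\end{proof}

Fix $\chi\in C^\infty(\R)$, supported in $[1/2,2]$, such that
$\sum_{j\in\Z}\chi(2^{-j}t)=1$ for $t>0$. Then $\chi(1)=1$. For
$f=\sum a_nz^n\in\hol(\D)$ put
\[
\Delta_jf(z)=\sum_n\chi(2^{-j}n)a_nz^n,\quad j\in\Z.
\]
Thus $\Delta_jf=0$ for $j<0$, and $f-f(0)=\sum_j\Delta_jf$. We define
$B^p_\mu$ as the space of those $f\in\hol(\D)$ for which
\[
\rho_{p,\mu}(f)=\big\|(2^{j/p}\Delta_jf)_j\big\|_{L^p(\T;E)}<\infty.
\]
With $\ell^p$ in place of $E$ this is the standard dyadic description of
$B^p$ (see \cite{Pe}). So $B^p\subset B^p_\mu$ by \eqref{eq:between}.

Let $\mathcal M$ be the Hardy--Littlewood maximal operator on $\T$. By the
Fefferman--Stein theorem \cite{FS}, it acts boundedly on $L^p(\T;\ell^2)$.
Applying this for each $\omega$ and integrating with respect to $\nu$, we
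obtain
\begin{equation}\label{eq:FS}
\|(\mathcal MG_j)_j\|_{L^p(\T;E)}\lesssim\|(G_j)_j\|_{L^p(\T;E)}.
\end{equation}
We also need a standard pointwise estimate. Let $\psi\in C^2(\R)$ be
supported in $[1/4,4]$ and let $k\ge0$. Summation by parts shows that
$\sum_n\psi(2^{-k}n)e^{in\theta}$ is at most
$C\|\psi\|_{C^2}2^k(1+2^k|\theta|)^{-2}$ in modulus, for $|\theta|\le\pi$.
Consequently, for $u\in L^1(\T)$ and $\xi,\zeta\in\T$,
\begin{equation}\label{eq:Peetre}
\Big|\sum_n\psi(2^{-k}n)\widehat u(n)\xi^n\Big|\lesssim
\|\psi\|_{C^2}\,(1+2^k|\xi-\zeta|)\,\mathcal Mu(\zeta).
\end{equation}
We fix a smooth function $\widetilde\chi$ which is supported in $[1/4,4]$ and
equals $1$ on $[1/2,2]$.

\begin{lemma}\label{lem:inv}
The space $B^p_\mu$ is conformally invariant, and the polynomials are dense
in it.
\end{lemma}

\begin{proof}
We have $2^{j/p}\|\Delta_jf\|_{L^p(\T)}\le\rho_{p,\mu}(f)$, and
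$\Delta_0f=f'(0)z$. By Fatou's lemma the unit ball is closed in $\hol(\D)$.
These facts give (a). The seminorm of $f-\sum_{k\le n}\Delta_kf$ is at most a
constant times the norm of $(2^{j/p}\Delta_jf)_{j\ge n}$ in $L^p(\T;E)$,
which tends to $0$ by dominated convergence. So the polynomials are dense.

To prove (b), let $P(z,\zeta)=(1-|z|^2)/|\zeta-z|^2$. For $j\in\Z$ and
$\zeta\in\T$ put
\[
S_jf(\zeta)=\sup\big\{(1-|z|^2)|f'(z)|P(z,\zeta)^{1/p}:\
2^j\le P(z,\zeta)<2^{j+1}\big\},
\]
and let $\widetilde\rho(f)=\|(S_jf)_j\|_{L^p(\T;E)}$. If
$\varphi\in\Aut(\D)$, then
$P(z,\zeta)=P(\varphi(z),\varphi(\zeta))|\varphi'(\zeta)|$. So, at a point
$\zeta$ where $2^k\le|\varphi'(\zeta)|<2^{k+1}$,
\[
S_j(f\circ\varphi)(\zeta)\le|\varphi'(\zeta)|^{1/p}
\big(S_{j-k}f+S_{j-k-1}f\big)(\varphi(\zeta)).
\]
The translation invariance of $E$ and a change of variable give
$\widetilde\rho(f\circ\varphi)\le2\widetilde\rho(f)$. It remains to show that
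$\widetilde\rho\asymp\rho_{p,\mu}$. Write $u_j$ for the restriction of
$2^{j/p}\Delta_jf$ to $\T$.

Let $j\ge0$ and $r_j=1-2^{-j-1}$. The functions
$\psi_j(t)=\chi(t)t^{-1}r_j^{1-2^jt}$ are uniformly bounded in $C^2$. Apply
\eqref{eq:Peetre} with $\psi_j$, with $u(\zeta)=2^{-j}\zeta f'(r_j\zeta)$, and
with $\xi=\zeta$. Since $P(r_j\zeta,\zeta)=2^{j+2}-1$, we get
$|u_j|\lesssim\mathcal M(S_{j+1}f)$. By \eqref{eq:FS},
$\rho_{p,\mu}\lesssim\widetilde\rho$.

For the converse we claim that, for $k\ge0$, $|z|\le1$ and $\zeta\in\T$,
\begin{equation}\label{eq:inside}
|(\Delta_kf)'(z)|\lesssim2^k|z|^{\lfloor2^{k-1}\rfloor}
(1+2^k|z-\zeta|)\,\mathcal M(\Delta_kf)(\zeta).
\end{equation}
For $|z|=1$ this is \eqref{eq:Peetre} with $\psi(t)=t\widetilde\chi(t)$. The
general case follows from the maximum principle, applied to the quotient of
$(\Delta_kf)'(z)$ by $z^{\lfloor2^{k-1}\rfloor}(1+2^k(1-\bar\zeta z))$.

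Suppose that $2^j\le P(z,\zeta)<2^{j+1}$, and put $x=2^k(1-|z|)$ and
$y=2^k|z-\zeta|$. Then $x\le y$ and $y^2\asymp2^{k-j}x$. By
\eqref{eq:inside},
\[
(1-|z|^2)|(\Delta_kf)'(z)|P(z,\zeta)^{1/p}\lesssim
xe^{-x/2}(1+y)\,2^{(j-k)/p}\,\mathcal Mu_k(\zeta).
\]
If $k\ge j$, then $xe^{-x/2}(1+y)\lesssim2^{(k-j)/2}$. If $k<j$, then
$x\le y\lesssim2^{k-j}$, and so $xe^{-x/2}(1+y)\lesssim2^{k-j}$. Summing over
$k$, we obtain
\[
S_jf\lesssim\sum_k2^{-\varepsilon|j-k|}\mathcal Mu_k,\qquad
\varepsilon=\min\Big\{\frac1p-\frac12,\ 1-\frac1p\Big\}>0.
\]
The translation invariance of $E$ and \eqref{eq:FS} now give
$\widetilde\rho\lesssim\rho_{p,\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exotic}]
Suppose first that $1<p<2$. The map $Jf=(2^{j/p}\Delta_jf)_j$ embeds
$B^p_\mu$ isometrically in $L^p(\T;E)$. For $G=(G_j)\in L^p(\T;E)$ put
\[
RG(z)=\sum_{j\ge0}2^{-j/p}\sum_n\widetilde\chi(2^{-j}n)\widehat G_j(n)z^n.
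\]
By \eqref{eq:Peetre},
$2^{k/p}|\Delta_kRG|\lesssim\sum_{|j-k|\le2}\mathcal MG_j$ on $\T$. So $R$ is
bounded into $B^p_\mu$, by \eqref{eq:FS}. Since $RJ$ is the identity,
$J(B^p_\mu)$ is complemented in $L^p(\T;E)$. By Lemma~\ref{lem:E}\,(i), the
latter space is complemented in $L^p(\T\times\Omega;\ell^2)$. This in turn is
isomorphic to a complemented subspace of $L^p(0,1)$, by Khintchine's
inequality.

In view of Theorem~\ref{thm:JO}, (i) will follow once we show that every
normalized weakly null sequence $(f_n)$ in $B^p_\mu$ has a subsequence
equivalent to the unit vector basis of $\ell^p$. Indeed, this excludes
subspaces isomorphic to $\ell^2$. For $a\in E$, $i\in\Z$ and $N\ge1$,
Jensen's inequality, \eqref{eq:corr} and \eqref{eq:between} give
\begin{align*}
\int_{\Omega_i}\Big(\sum_{j\in\omega}|a_j|^2\Big)^{p/2}d\nu(\omega)
&\le\Big(\sum_j\mu_{|j-i|}|a_j|^2\Big)^{p/2}\\
&\le\sum_{|j-i|<N}|a_j|^p+\mu_N^{p/2}\|a\|_E^p.
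\end{align*}
Take $a=Jf_n(\zeta)$ and integrate over $\T$. For each $j$ we have
$\Delta_jf_n\to0$ uniformly on $\T$, because $\Delta_j$ has finite rank. Also,
$\mu_N\to0$, because $\mu$ is carried by $[0,1)$. It follows that the unit
vectors $Jf_n\in L^p(\T\times\Omega;\ell^2)$ tend to $0$ in norm on each of
the sets $\T\times\Omega_i$. These sets cover $\T\times\Omega$. By a gliding
hump argument, a subsequence of $(Jf_n)$ is an arbitrarily small summable
perturbation of a disjointly supported sequence. Such a subsequence is
equivalent to the basis of $\ell^p$, and (i) is proved.

Next, let $g_N(z)=\sum_{j=1}^N2^{-j/p}z^{2^j}$. At every point of $\T$ the
moduli of the coordinates of $Jg_N$ form the sequence $1_{\{1,\dots,N\}}$. By
Lemma~\ref{lem:E}\,(ii),
\begin{equation}\label{eq:test}
\rho_{p,\mu}(g_N)\asymp N^{1/p}s_N(\mu)^{1/2-1/p},
\qquad\text{while}\qquad\rho_p(g_N)\asymp N^{1/p}.
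\end{equation}
Two conformally invariant spaces with the same elements have equivalent
seminorms, by the closed graph theorem. So (ii) and (iii) follow from
\eqref{eq:test} and \eqref{eq:div}.

Finally, let $2<p<\infty$ and $p'=p/(p-1)$. Normalize $B^{p'}_\mu$ and define
$B^p_\mu=(B^{p'}_\mu)^\#$. By Lemmas~\ref{lem:dual} and \ref{lem:inv}, this
is a conformally invariant space and it is the dual of $B^{p'}_\mu$. Hence it
is isomorphic to $\ell^p$. We also have $B^p=(B^{p'})^\#$ (see \cite{AFP}).
By \eqref{eq:bidual}, the space $X^\#$ determines the seminorm of $X$ on the
polynomials, up to equivalence. Thus (ii) and (iii) follow from
\eqref{eq:test} with $p'$ in place of $p$.
\end{proof}

\begin{remark}
We do not know whether $BMOA$ or $H^\infty$ is determined by its isomorphism
class among the conformally invariant spaces. Nor do we know whether the
exponential bounds in Theorems~\ref{thm:L1} and \ref{thm:CK} can be replaced
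by polynomial ones.
\end{remark}

\end{document}
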